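\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
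\numberwithin{equation}{section}

\begin{document}

\title[Mod-Gaussian convergence over a fixed finite field]{Mod-Gaussian
convergence over a fixed finite field: central values for abelian
varieties of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacod, Kowalski and Nikeghbali asked for mod-Gaussian limit theorems for
central values of $L$-functions over a finite field that is kept fixed.
We prove such theorems for abelian varieties of growing dimension, over
every finite field. Each moment whose exponent has non-negative real
part is evaluated asymptotically, and the constant is the product of a
random matrix factor and an arithmetic factor. For ordinary isogeny
classes the proof uses only classical results. For principally polarized
varieties with minimal endomorphism ring, where the symplectic factor of
Keating and Snaith appears, it also uses the recently obtained zero-free
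half-plane for Dedekind zeta functions. Central and local limit theorems
and precise large deviations follow.
\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory predicts the distribution of central values of
$L$-functions with a precision that goes far beyond what has been
proved. For symplectic families, the prediction starts from a formula of
Keating and Snaith~\cite{KeS}. If $U_g$ is Haar distributed on
$USp(2g)$ and $G$ is the Barnes function, then
\begin{equation}\label{eq-ks}
\lim_{g\to\infty}\frac{\E[\det(1-U_g)^{\lambda}]}{g^{(\lambda^2+\lambda)/2}}
=M_{Sp}(\lambda)=2^{-\lambda^2/2}\Bigl(\frac{\pi}{2}\Bigr)^{\lambda/2}
\frac{G(3/2)}{G(3/2+\lambda)}.
\end{equation}
For imaginary $\lambda$, this is an instance of the following notion, due
to Jacod, Kowalski and Nikeghbali~\cite{JKN}.

\begin{defn}
Real random variables $X_g$ \emph{converge strongly in the mod-Gaussian
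sense}, with parameters $(m_g,V_g)$ and limiting function $\Psi$, if
$e^{-ium_g+u^2V_g/2}\,\E[e^{iuX_g}]$ tends to $\Psi(u)$ locally uniformly
in $u\in\RR$.
\end{defn}

These authors transferred~\eqref{eq-ks} to the hyperelliptic curves
$y^2=f(x)$ of genus $g$ over $\FF_q$ by letting $q$ tend to infinity
before $g$, so that Deligne's equidistribution theorem
applies~\cite{KaS}. They posed the problem of proving such results with
$q$ fixed. For their family they conjectured that, for $\lambda$ positive
or purely imaginary,
\begin{equation}\label{eq-conj}
\lim_{g\to\infty}g^{-(\lambda^2+\lambda)/2}\,\E[L(f,\half)^{\lambda}]
=M_{Sp}(\lambda)A_h(\lambda),
\end{equation}
where vanishing central values are omitted and $A_h$ is an Euler product.

What is known about~\eqref{eq-conj} concerns integers $\lambda$: the
first four moments~\cite{AK,Fl}, and any given moment when $q$ is large
enough in terms of it~\cite{BDPW,MPPRW}. Almost all central values are
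now known to be non-zero for suitable $q$~\cite{KPS}, but even the central
limit theorem for $\log L(f,\half)$ is conditional~\cite{DL}. Imaginary
exponents are particularly demanding. One must evaluate an average of
numbers of modulus $1$ whose size is $g^{-u^2/2}$, so for large $u$ one
cannot discard a set of density $g^{-100}$. We know of no family of
varieties over a fixed finite field for which this has been done.

The aim of this paper is to do it for another of the basic families of
Katz and Sarnak, that of abelian varieties. Fix any prime power $q$, and
for an abelian variety $X$ over $\FF_q$ put
$L(X,s)=\det(1-q^{-s}\mathrm{Fr}\mid H^1(X))$. We prove that, for $X$
uniformly distributed among the ordinary isogeny classes of dimension
$g$,
\begin{equation}\label{eq-main1}
\E[L(X,\half)^{\lambda}]=g^{\lambda^2+\lambda/2}
\bigl(M_1(\lambda)A_1(\lambda)+O(g^{-1+\eps})\bigr),
\end{equation}
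and that, for $X$ a random simple ordinary principally polarized abelian
variety whose endomorphism ring is generated by Frobenius and
Verschiebung,
\begin{equation}\label{eq-main2}
\E[L(X,\half)^{\lambda}]=g^{(\lambda^2+\lambda)/2}
\bigl(M_{Sp}(\lambda)A_2(\lambda)+O(g^{-1+\eps})\bigr).
\end{equation}
Both formulas hold \emph{for all complex $\lambda$ with
$\Reel\lambda\geq0$}, locally uniformly (Theorems~\ref{th-isog}
and~\ref{th-ppav}). Here $M_1$ is another quotient of Barnes functions.
The arithmetic factors $A_1$ and $A_2$ are explicit quotients of theta
series. If the first coefficients of $L(X,s)$ are made to imitate those of
a random hyperelliptic curve, the arithmetic factor turns into the factor
$A_h$ of~\eqref{eq-conj} (Corollary~\ref{cor-hyp}).

Some restriction on the endomorphism ring is to be expected
in~\eqref{eq-main2}. Lipnowski and Tsimerman~\cite{LT} showed that, over
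most prime fields, the set of all principally polarized varieties is
dominated by those with non-commutative endomorphism ring. Our family has
size $\asymp q^{g(g+1)/2}$, as the dimension of the moduli space would
suggest.

Like DiPippo and Howe~\cite{DH}, we view Weil polynomials as lattice
points in a region of $\RR^g$. Their asymptotic formula is for $g$ fixed
and $q$ large, and the same regime is studied in~\cite{H22,MY}. For fixed
$q$, the mesh of the lattice in the direction of the $j$-th trace of
Frobenius is $jq^{-j/2}$. We show that all but the first $(\log g)^3$
traces may be treated as continuous variables, with an error smaller than
any power of $g$. We then show that the remaining traces are Gaussian
under the complex weight $L^{\lambda}$, with a small error
\emph{relative to} the moment itself. The two factors thus come from two
separate groups of coordinates. The idea of constraining the first traces
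of a random matrix by arithmetic conditions appears, as a model, in work
of Sawin~\cite{Sa}.

In Section~\ref{sec-general} we describe the two factors.
Section~\ref{sec-limit} contains the limit theorem for lattice points,
which is the core of the paper. Section~\ref{sec-arith} applies it to
abelian varieties.

\begin{rem}
We do not prove~\eqref{eq-conj}: Jacobians are far too sparse among
abelian varieties for our method. Also, \eqref{eq-main2} relies on the
zero-free half-plane for Dedekind zeta functions, which at present is
available in preprint form (see Section~\ref{ssec-ppav}).
Formula~\eqref{eq-main1} does not use it, and neither does the version
of~\eqref{eq-main2} with explicit weights in Theorem~\ref{th-isog}.
\end{rem}

\textbf{Notation.} Throughout, $q$ is a fixed power of a prime $p$,
$\beta\in\{1,2\}$, and $g$ is large. The exponent $\lambda$ lies in a
fixed compact subset of $\{\Reel\lambda\geq0\}$, and
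$\sigma=\Reel\lambda$. We put $m=\lceil(\log g)^3\rceil$. We let
$\eta_j=1$ for even $j$ and $\eta_j=0$ for odd $j$. The positive constants
$c$, $C$ and all implied constants may depend on $q$, on $\eps$, on the
compact set and, unless otherwise stated, on the vector $\ba$ of
Section~\ref{ssec-theta}. We write $\|v\|$ for the supremum norm of a
trigonometric polynomial on $\RR$.

\section{General properties of the two factors}\label{sec-general}

\subsection{The random matrix factor}

For $0\leq\theta_1\leq\dots\leq\theta_g\leq\pi$, put
\begin{gather*}
t_j=\sum_{n=1}^g2\cos j\theta_n,\qquad
L=\prod_{n=1}^g4\sin^2\frac{\theta_n}{2},\\
W=\bigl|\det(2\sin j\theta_n)_{j,n\leq g}\bigr|
=\prod_{\alpha}2\sin\frac{\alpha}{2}.
\end{gather*}
Here $\alpha$ runs over the $g^2$ \emph{roots}
$\theta_{n'}\pm\theta_n$ ($n<n'$) and $2\theta_n$. The map
$\theta\mapsto t=(t_1,\dots,t_g)$ identifies the simplex with a compact
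set $\Omega\subset\RR^g$, and $dt=g!\,W\,d\theta$. We give $L^\lambda$ the
value $0$ where $L=0$. Let
\[
Z=\int_\Omega W^{\beta-1}dt,\qquad
\E_\beta[H]=\frac1Z\int_\Omega HW^{\beta-1}dt .
\]
Thus $\E_2$ is the Haar expectation on $USp(2g)$. We have $Z=g!(2\pi)^g$
for $\beta=2$, and $W\leq(4g)^{g/2}$ by Hadamard's inequality. Hence, for
both values of $\beta$,
\begin{equation}\label{eq-crude}
W^{\beta-1}L^\sigma\leq Ze^{O(g\log g)}.
\end{equation}

\begin{prop}\label{pr-selberg}
We have
$\E_\beta[L^\lambda]=M_\beta(\lambda)g^{\lambda^2/\beta+\lambda/2}(1+O(1/g))$,
where $M_2=M_{Sp}$ and
\[
M_1(\lambda)=\pi^{\lambda}2^{-2\lambda^2-\lambda}
\frac{G(3/2)}{G(1+\lambda)G(3/2+\lambda)}.
\]
In particular $g^{-C}\leq|\E_\beta[L^\lambda]|\leq g^C$.
\end{prop}

\begin{proof}
Selberg's integral, in the variables $\sin^2(\theta_n/2)$, gives
\[
\E_\beta[L^\lambda]=4^{g\lambda}\prod_{j=1}^g
\frac{\Gamma(\frac{1+j\beta}{2}+\lambda)\,\Gamma(1+\frac{(g+j)\beta}{2})}
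{\Gamma(\frac{1+j\beta}{2})\,\Gamma(1+\frac{(g+j)\beta}{2}+\lambda)}.
\]
By Stirling's formula this equals
\[
(1+O(1/g))\,(\pi g)^{\lambda/2}\,2^{-(\lambda^2+\lambda)/\beta}
\prod_{j=1}^g\frac{\Gamma(\frac{1+j\beta}{2}+\lambda)}
{\Gamma(\frac{1+j\beta}{2})(j\beta/2)^{\lambda}}.
\]
Now use $G(z+1)=\Gamma(z)G(z)$ and
$G(n+1+z)/G(n+1)=n!^{\,z}n^{(z^2-z)/2}(1+O(1/n))$, separating even and odd
$j$ when $\beta=1$.
\end{proof}

We record two facts for later use. To a real sine polynomial $v$ we attach
the vector field $D_v=\sum_nv(\theta_n)\,\partial/\partial\theta_n$. If
$v$ has degree at most $k$, then $v$ is odd and periodic with
$\|v'\|\leq k\|v\|$, so
\begin{equation}\label{eq-tangent}
|D_v\alpha|\leq k\|v\|\operatorname{dist}(\alpha,2\pi\ZZ)
\leq\pi k\|v\|\sin(\alpha/2)
\end{equation}
whenever $\alpha$ is a root or one of the $\theta_n$.

Next, let $w=\log W$ and $\gamma=\min_\alpha\sin(\alpha/2)$. Taking
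derivatives in $\theta$, the determinant formula gives
$\Delta W=-(1^2+\dots+g^2)W$ and the product formula gives
$-\Delta w\geq1/(2\gamma^2)$. Therefore
\begin{equation}\label{eq-gap}
\gamma^{-2}\leq2|\nabla w|^2+2g^3.
\end{equation}
The determinant has degree $g$ in each $\theta_n$, so Bernstein's
inequality in $L^\beta$ gives
$\E_\beta[|\partial w/\partial\theta_n|^\beta]\leq g^\beta$. It follows
that
\begin{equation}\label{eq-gapmean}
\E_\beta[\gamma^{-1}]\ll g^2.
\end{equation}

\subsection{The arithmetic factor}\label{ssec-theta}

To a sequence of integers $a=(a_j)$ we attach real numbers $t_j(a)$ and
integers $\nu_d$ by the identities of formal power series
\begin{equation}\label{eq-witt}
1+\sum_{j\geq1}a_jT^j=\exp\Bigl(-\sum_{j\geq1}q^{j/2}t_j(a)\frac{T^j}{j}\Bigr)
=\prod_{d\geq1}(1-T^d)^{\nu_d}.
\end{equation}
The map $(a_1,\dots,a_k)\mapsto(\nu_1,\dots,\nu_k)$ is a bijection of
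$\ZZ^k$, and $q^{j/2}t_j=\sum_{d\mid j}d\nu_d$. So $(t_1,\dots,t_k)$ runs
over a lattice $\Lambda_k\subset\RR^k$. Once the earlier coordinates are
given, $t_j$ runs over a coset of $jq^{-j/2}\ZZ$.

Let
\[
b_j=\eta_j+\frac{2\lambda}{\beta},\qquad
\varphi_j(t)=\sqrt{\frac{\beta}{4\pi j}}\,
\exp\Bigl(-\frac{\beta(t+b_j)^2}{4j}\Bigr).
\]
We allow the first $r\geq0$ coefficients $\ba=(a_1,\dots,a_r)\in\ZZ^r$ to
be prescribed. For $k\geq r$, put
\[
\Theta_k(\lambda;\ba)=\sum_{a_{r+1},\dots,a_k\in\ZZ}\
\prod_{j=1}^kjq^{-j/2}\varphi_j(t_j(a)).
\]

\begin{prop}\label{pr-theta}
There is an entire function $\Theta(\lambda;\ba)$, positive for real
$\lambda$, such that
\[
\Theta_k(\lambda;\ba)=\Theta(\lambda;\ba)
+O\bigl(e^{-k}|\Theta_r(\lambda;\ba)|\bigr)\qquad(k\geq r),
\]
locally uniformly in $\lambda\in\CC$ and uniformly in $r$ and $\ba$.
\end{prop}

\begin{proof}
By Poisson summation, the sum of $jq^{-j/2}\varphi_j$ over a coset of
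$jq^{-j/2}\ZZ$ is $1+O(\exp(-q^j/j))$, uniformly in the coset. Taking the
modulus of $\varphi_j$ amounts to replacing $\lambda$ by $\Reel\lambda$
and multiplying by $e^{O(1/j)}$. Summing over $a_k,a_{k-1},\dots$ in turn,
we get $\Theta_k-\Theta_{k-1}\ll k^C\exp(-q^k/k)|\Theta_r|$. For real
$\lambda$, each one-dimensional sum has a positive minimum over the
cosets, and the product of these minima converges to a positive number.
\end{proof}

The arithmetic factor is
\[
A_\beta(\lambda;\ba)=\Theta(\lambda;\ba)/\Theta(0;\ba),
\]
written $A_\beta(\lambda)$ when $r=0$. The quotient of $\varphi_j(t)$ by
its value at $\lambda=0$ is
$\exp(-\lambda(t+\eta_j)/j-\lambda^2/(\beta j))$. So $A_\beta$ is the
renormalized moment of the Euler product~\eqref{eq-witt} at $T=q^{-1/2}$,
when its exponents $\nu_d$ follow a discrete Gaussian law. The case $k=r$
of Proposition~\ref{pr-theta} also shows that, for large $r$ and uniformly
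in $\ba$,
\begin{equation}\label{eq-Ar}
A_\beta(\lambda;\ba)=(1+O(e^{-r}))\exp\Bigl(-\sum_{j\leq r}
\Bigl(\frac{\lambda(t_j(\ba)+\eta_j)}{j}+\frac{\lambda^2}{\beta j}\Bigr)\Bigr).
\end{equation}

\section{A limit theorem for lattice points}\label{sec-limit}

\subsection{Statement}

Both the proof and the applications require sets slightly more general
than lattices.

\begin{defn}
A \emph{net} with steps $\delta_1,\dots,\delta_g$ is a set
\[
\mathcal N=\{t\in\RR^g: t_j\in c_j(t_1,\dots,t_{j-1})+\delta_j\ZZ
\text{ for all } j\},
\]
where the $c_j$ are Borel functions and $0<\delta_j\leq jq^{-j/4}$. It is
\emph{standard} if its first $m$ conditions are those defining
$\Lambda_m$.
\end{defn}

\begin{thm}\label{th-net}
Fix $\ba\in\ZZ^r$. Uniformly over standard nets $\mathcal N$, we have
\[
\frac{\delta_1\cdots\delta_g}{Z}
\sum_{\substack{t\in\mathcal N\cap\Omega\\ t_j=t_j(\ba)\ (j\leq r)}}
W^{\beta-1}L^\lambda
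=\E_\beta[L^\lambda]\bigl(\Theta(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\]
\end{thm}

The proof takes up the rest of this section. Functions on $\Omega$ are
extended by zero. To a net we attach the measures $\mu_0,\dots,\mu_g$
given by
\[
\mu_k(H)=\delta_1\sum_{t_1}\cdots\,\delta_k\sum_{t_k}
\int H(t)\,dt_{k+1}\cdots dt_g,
\]
where $t_j$ runs over $c_j+\delta_j\ZZ$. Thus $\mu_0$ is Lebesgue measure
and $\mu_g$ is the normalized counting measure. All estimates below are
uniform in the net.

\subsection{Badly distributed points}

Let $\mathcal U_K\subset\Omega$ be the set where $|t_j|\leq Kg^{0.95}$ for
all $1\leq j\leq g^{0.04}$. By the Erd\H os--Tur\'an inequality,
\begin{equation}\label{eq-et}
\theta_n=\pi n/g+O(g^{-0.04})\qquad\text{on }\mathcal U_3.
\end{equation}

\begin{lem}\label{lm-ld}
For every net and every $k$, we have
$\mu_k(\Omega\setminus\mathcal U_1)\leq\exp(-g^{1.6})$.
\end{lem}

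\begin{proof}
Let $f(z)=\prod_n(1-2z\cos\theta_n+z^2)=\exp(-\sum_jt_jz^j/j)$ and
$\rho=1-g^{-1/2}$. Suppose that $|t_l|>g^{0.95}$ with $l\leq g^{0.04}$.
The mean of $\log|f(\rho e^{ix})|$ against $1\pm\cos lx$ is
$\mp t_l\rho^l/(2l)$, so $\log|f|\leq-g^{0.91}/3$ somewhere on
$|z|=\rho$. Near this circle $f'/f\ll g^{3/2}$. Hence
$|f|\leq\exp(-g^{0.9})$ on one of $O(g^2)$ fixed discs of radius $g^{-2}$
centred on the circle.

Fix the disc, and let $f$, $\tilde f$ be two such polynomials with the
same $t_1,\dots,t_{j-1}$. They are palindromic, so $f-\tilde f=z^jQ(z)$,
where $\deg Q\leq2(g-j)$ and the coefficient of $z^{2(g-j)}$ in $Q$ is
$(\tilde t_j-t_j)/j$. If $g-j\leq g^{0.8}$, Cauchy's inequality on the
disc gives
\[
|t_j-\tilde t_j|\leq g^{4(g-j)}\exp(-g^{0.9}+O(\sqrt g))
\leq\exp(-g^{0.9}/2).
\]
Each of these coordinates therefore contributes a factor at most
$2\exp(-g^{0.9}/2)$ to the measure. Every other coordinate contributes at
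most $4g+\delta_j\leq5g$.
\end{proof}

\subsection{Replacing sums by integrals}

Put $\tau=\exp(-g^{0.01})$. Fix a smooth function $\psi:\RR\to[0,1]$ equal
to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let
\[
\chi=\prod_\alpha\psi\Bigl(\frac{\sin(\alpha/2)}{\tau}\Bigr)
\prod_{1\leq j\leq g^{0.04}}\psi\Bigl(4-\frac{|t_j|}{g^{0.95}}\Bigr).
\]
This smooth function is supported in
$\mathcal G=\mathcal U_3\cap\{\gamma\geq\tau\}$, and it equals $1$ on
$\mathcal U_2\cap\{\gamma\geq2\tau\}$.

Call a smooth function $H$ on the interior of $\Omega$ \emph{tame} if
$|D_vH|\leq g^C\|v\|\,|H|$ for all sine polynomials $v$ of degree at most
$g$. By~\eqref{eq-tangent}, the functions $W^{\beta-1}$, $L^\lambda$ and
$\sum_\alpha\sin(\alpha/2)^{-1/2}$ are tame. So is $e^{i\zeta\cdot t}$ for
bounded $\zeta\in\RR^r$, and so are products of these. We also have
$|D_v\chi|\leq g^C\|v\|$.

\begin{lem}\label{lm-interp}
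At each point of $\mathcal G$, every sine polynomial $v$ of degree at most
$k\leq g$ satisfies $\|v\|\leq2q^{k/100}\max_n|v(\theta_n)|$.
\end{lem}

\begin{proof}
For $k\leq g^{0.03}$ this follows from~\eqref{eq-et} and
$\|v'\|\leq k\|v\|$. Let $k>g^{0.03}$, and select the $k$ angles
$x_l=\theta_{\lceil lg/k\rceil}=\pi l/k+O(g^{-0.04})$. For $y\in[-2,2]$,
the function $\log|y-2\cos x|$ has mean zero on $[0,\pi]$. Its truncation
$u_y(x)=\log\max(|y-2\cos x|,\tau^2)$ has mean $O(\tau)$ and total
variation $O(g^{0.01})$. Koksma's inequality gives
\[
\sum_{l'\neq l}u_y(x_{l'})\ll(1+kg^{-0.04})g^{0.01}=o(k).
\]
The nodes $2\cos x_l$ are more than $\tau^2$ apart, so their Lagrange
basis polynomials are bounded by $e^{o(k)}$ on $[-2,2]$. Finally
$v(x)/\sin x$ is a polynomial of degree less than $k$ in $2\cos x$, and
$\sin x_l\geq\tau=e^{-o(k)}$.
\end{proof}

\begin{lem}\label{lm-step}
For every net, every tame $H\geq0$ and every $k\leq g$, we have
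\begin{equation}\label{eq-upper}
\mu_k(H\chi^{k+1})\leq e^{O((\log g)^2)}\mu_0(H).
\end{equation}
Moreover, let $F=W^{\beta-1}L^\lambda e^{i\zeta\cdot t}$ with
$\zeta\in\RR^r$ bounded. For $y\in\RR^m$, let $\mu_m^y$ be the translate
of $\mu_m$ by $(y,0)$. Then
\begin{equation}\label{eq-compare}
|\mu_g(F\chi^{g+2})-\mu^y_m(F\chi^{g+2})|
\leq Ze^{O((\log g)^2)}\bigl(q^{-m/5}+q^{m/25}|y|\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be the $k\times k$ matrix with entries
$B_{jj'}=\sum_n\sin j\theta_n\sin j'\theta_n$. By Lemma~\ref{lm-interp},
$B^{-1}$ has norm $O(q^{k/50})$ on $\mathcal G$. Its derivatives in
$\theta$ are therefore $O(g^Cq^{k/25})$. For $l\leq k$, define
\[
Y_{l,k}=-\frac{1}{2l}\sum_{j\leq k}(B^{-1})_{jl}\,D_{\sin j\theta}.
\]
Since $D_{\sin j'\theta}\,t_j=-2jB_{jj'}$, this field is, in the
coordinates $t$, the sum of $\partial/\partial t_l$ and a combination of
the $\partial/\partial t_j$ with $j>k$. The divergence of $D_v$ with
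respect to $dt$ is $\sum_nv'(\theta_n)+D_v\log W$. Hence, for $H$ tame and
$2\leq n\leq g+2$,
\begin{equation}\label{eq-div}
|\Div(H\chi^nY_{l,k})|\leq g^Cq^{k/25}|H|\chi^{n-1}.
\end{equation}

Let $H'$ be smooth and supported in $\mathcal G$, and put
$I=\int H'\,dt_{k+1}\cdots dt_g$. Then
\begin{equation}\label{eq-marginal}
\frac{\partial I}{\partial t_l}=\int\Div(H'Y_{l,k})\,dt_{k+1}\cdots dt_g .
\end{equation}
A Riemann sum of step $\delta$ differs from the integral by at most
$\delta$ times the total variation. Taking $l=k$, we get
$|\mu_k(H')-\mu_{k-1}(H')|\leq\delta_k\,\mu_{k-1}(|\Div(H'Y_{k,k})|)$.
With~\eqref{eq-div}, this gives
\begin{equation}\label{eq-onestep}
|\mu_k(H\chi^n)-\mu_{k-1}(H\chi^n)|
\leq g^Cq^{-k/5}\mu_{k-1}(|H|\chi^{n-1}).
\end{equation}
Taking $n=k+1$ and iterating proves~\eqref{eq-upper}, because
$\prod_k(1+g^Cq^{-k/5})=e^{O((\log g)^2)}$.

Now $|F|$ is tame and $\mu_0(|F|)\leq g^CZ$. Sum~\eqref{eq-onestep} over
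$m<k\leq g$ with $H=F$ and $n=g+2$, and apply~\eqref{eq-upper}. This
proves~\eqref{eq-compare} for $y=0$. By~\eqref{eq-marginal}, the
derivative of $\mu_m^y(F\chi^{g+2})$ in $y_l$ is
$\mu_m^y(\Div(F\chi^{g+2}Y_{l,m}))$. We bound it using~\eqref{eq-div}, and
then~\eqref{eq-upper} for the translated net.
\end{proof}

\subsection{Near collisions}

To remove the cutoff we must bound the number of points of a net lying
very close to the boundary of $\Omega$. We push these points inside by a
backward heat flow, in the spirit of de Bruijn~\cite{dB}. The flow is
useful here because it takes nets to nets.

\begin{lem}\label{lm-collide}
For every net and every $k$, we have
\[
\mu_k(W^{\beta-1}L^\sigma\one_{\chi\neq1})\leq Z\tau^{1/3}.
\]
\end{lem}

\begin{proof}
The measure $\mu_k$ is an average of the measures $\mu_g$ of nets: choose
the $c_j$ with $j>k$ constant, independent and uniform modulo $\delta_j$.
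So we may take $k=g$. By Lemma~\ref{lm-ld} and~\eqref{eq-crude}, it is
enough to treat the set $\mathcal B=\mathcal U_1\cap\{\gamma<2\tau\}$.

The correspondence between $t$ and $P(x)=\prod_n(x-2\cos\theta_n)$ extends
to a triangular polynomial bijection between $\RR^g$ and the monic real
polynomials of degree $g$. Let $\mathcal T$ be the flow at time
$s_0=8g^2\tau^2$ of the linear equation
\[
\partial_sP=-\half\bigl(((4-x^2)P')'+g(g+1)P\bigr).
\]
It preserves monic polynomials. It multiplies each coefficient by a number
in $[e^{-s_0g^2},1]$ and adds a combination of the coefficients of higher
degree. So $\mathcal T\mathcal N$ is a net, and the product of its steps
is at least $\half\delta_1\cdots\delta_g$.

Start from an interior point of $\Omega$. The roots $x_n$ of $P$ move
according to
\[
\dot x_n=(4-x_n^2)\sum_{n'\neq n}\frac{1}{x_n-x_{n'}}-x_n,
\]
which means that $\dot\theta=\nabla w$. So $W$ increases and the
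trajectory stays in the interior. Also $L=P(2)$ and $P'(2)\geq0$, whence
$\dot L\geq-g^2L$. Let $I=|\nabla w|^2=\sum_\alpha\half\cot(\alpha/2)\dot\alpha$.
By the Cauchy--Schwarz inequality,
\[
\dot I=-2\sum_\alpha\frac{\dot\alpha^2}{4\sin^2(\alpha/2)}
\leq-\frac{2I^2}{g^2}.
\]
Thus $I\leq g^2/(2s)$. It follows that $\theta$ moves by at most
$g\sqrt{2s_0}=4g^2\tau$, and by~\eqref{eq-gap} that $\gamma\geq2\tau$ at
time $s_0$. By continuity these conclusions extend to starting points on
the boundary.

So $\mathcal T$ maps $\mathcal B$ into the set where $\chi=1$ and
$\gamma\leq6g^2\tau$, and it decreases $W^{\beta-1}L^\sigma$ by a factor
at most $2$. Apply~\eqref{eq-upper} to the net $\mathcal T\mathcal N$ and
to $H=W^{\beta-1}L^\sigma\sum_\alpha\sin(\alpha/2)^{-1/2}$. We obtain
\[
\mu_g(W^{\beta-1}L^\sigma\one_{\mathcal B})
\leq\tau^{1/2}e^{O((\log g)^2)}Z\,\E_\beta[L^\sigma\gamma^{-1/2}].
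\]
The last expectation is at most $g^C$ by the Cauchy--Schwarz inequality,
Proposition~\ref{pr-selberg} and~\eqref{eq-gapmean}.
\end{proof}

\subsection{The first traces under a complex weight}

Write $\langle H\rangle=\E_\beta[L^\lambda H]/\E_\beta[L^\lambda]$. For
$\xi\in\RR^m$, put
\[
\phi(\xi)=\langle e^{i\xi\cdot t}\rangle,\qquad
\hat\varphi(\xi)=\exp\Bigl(-\sum_{j\leq m}
\Bigl(\frac{j\xi_j^2}{\beta}+ib_j\xi_j\Bigr)\Bigr).
\]
The second function is the Fourier transform of
$\prod_{j\leq m}\varphi_j(t_j)$. The next proof uses two tools that go back
to Johansson~\cite{Jo} (see also~\cite{CJ}): a complex change of
variables and the loop equations. The functional $\langle\cdot\rangle$ has
a norm that may be a large power of $g$, and we compensate for this by
iterating the loop equations.

\begin{prop}\label{pr-fourier}
\emph{(1)} If $|\xi|_\infty\geq m^5/2$, then $\phi(\xi)\ll e^{-cm^3}$.

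\emph{(2)} If $|\xi|_\infty\leq2m^5$, then
$\phi(\xi)=\hat\varphi(\xi)+O(m^C/g)$.
\end{prop}

\begin{proof}
(1) We have $\xi\cdot t=\sum_nf(\theta_n)$ with
$f(x)=2\sum_j\xi_j\cos jx$. Let $N=\|f'\|\geq|\xi|_\infty$ and $v=f'/N$.
For real $s$ with $|s|<1/m$, the map $x\mapsto x+sv(x)$ is an increasing
diffeomorphism of $[0,\pi]$. Changing variables,
\begin{equation}\label{eq-deform}
\E_\beta[L^\lambda e^{i\xi\cdot t}]=\E_\beta\Bigl[L^\lambda
\exp\Bigl(J(s)+i\sum_nf(\theta_n+sv(\theta_n))\Bigr)\Bigr],
\end{equation}
where
\[
J(s)=\sum_n\log(1+sv'(\theta_n))+\beta\sum_\alpha R_\alpha
+2\lambda\sum_nR_{\theta_n},\qquad
R_\alpha=\log\frac{\sin\frac{\alpha+sD_v\alpha}{2}}{\sin\frac{\alpha}{2}}.
\]
By~\eqref{eq-tangent}, $J$ is holomorphic and $O(g^2)$ on a complex disc
$|s|\leq c/m$, uniformly in $\theta$. So~\eqref{eq-deform} holds on this
disc, and we take $s=i/(gm)$. We have $J(s)=sJ'(0)+O(g^2m^2|s|^2)$ and
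$\Imag J'(0)=(\Imag\lambda)D_v\log L\ll gm$. Hence $\Reel J(s)\ll1$. By
Taylor's formula, $\Imag f(x+sv(x))\geq Nv(x)^2/(2gm)$. Therefore
\[
\E_\beta[L^\lambda e^{i\xi\cdot t}]\ll\E_\beta\Bigl[L^\sigma
\exp\Bigl(-\frac{N}{2gm}\sum_nv(\theta_n)^2\Bigr)\Bigr].
\]
Since $|v|\geq\half$ on an interval of length $\gg1/m$, the sum is
$\gg g/m$ on $\mathcal U_1$, by~\eqref{eq-et}. The complement of
$\mathcal U_1$ is negligible by Lemma~\ref{lm-ld} and~\eqref{eq-crude}.
Dividing by $\E_\beta[L^\lambda]$ costs a factor $g^C$, and (1) follows.

(2) Let $D_k=D_{2\sin k\theta}$. With $t_0=2g$, we have
\begin{align*}
D_kt_j&=j(t_{k+j}-t_{|k-j|}),\\
D_k\log L&=2g+t_k+2\sum_{0<j<k}t_j,\\
D_k\log W&=g(t_k+\eta_k)-\frac{k-1}{2}t_k
+\sum_{0<j<k}\Bigl(\frac12t_jt_{k-j}+\eta_{k-j}t_j\Bigr).
\end{align*}
The last two identities follow from the Fourier expansions of
$\sin kx\cot(x/2)$ and $\sin kx\cot x$, and from summing
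\[
(\sin kx-\sin kx')\cot\frac{x-x'}{2}
=\cos kx+\cos kx'+2\sum_{0<j<k}\cos(jx+(k-j)x')
\]
over pairs of distinct points among the $\pm\theta_n$. Let $H$ be a smooth
function of finitely many of $t_1,t_2,\dots$. Differentiating the change
of variables $x\mapsto x+2s\sin kx$ at $s=0$ gives
\[
\langle D_kH+H(kt_k+\beta D_k\log W+\lambda D_k\log L)\rangle=0 .
\]
We collect the terms containing $g$, and write $\partial_j$ for
$\partial/\partial t_j$. This gives
\begin{equation}\label{eq-loop}
\Bigl\langle(t_k+b_k)H-\frac{2k}{\beta}\partial_kH\Bigr\rangle
=\frac1g\Bigl\langle Q_kH-\sum_j\frac j\beta
(t_{k+j}-\one_{j\neq k}t_{|k-j|})\partial_jH\Bigr\rangle,
\end{equation}
where $Q_k$ is a combination of $t_1,\dots,t_k$ and of the $t_jt_{k-j}$
with $0<j<k$, with coefficients $O(k)$.

For fixed $n\geq0$, let $K_n$ be the supremum of
$|\langle t_{j_1}\cdots t_{j_l}e^{i\xi\cdot t}\rangle|$ over
$0\leq l\leq n$, positive indices with $j_1+\dots+j_l\leq nm$, and
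$|\xi|_\infty\leq2m^5$. Separating $\mathcal U_1$ from its complement, we
find that
\begin{equation}\label{eq-apriori}
K_n\ll_ng^{C_0+0.95n},
\end{equation}
with $C_0$ independent of $n$.

Take $H=e^{i\xi\cdot t}$ in~\eqref{eq-loop}. For $k\leq m$ we get
\[
\partial\phi/\partial\xi_k=-(ib_k+2k\xi_k/\beta)\phi+O(m^CK_2/g).
\]
The function $\hat\varphi$ solves these equations without the error term.
For $0\leq s\leq1$,
\[
\Bigl|\frac{\hat\varphi(\xi)}{\hat\varphi(s\xi)}\Bigr|
\leq\exp\Bigl((1-s)\sum_{k\leq m}
\Bigl(C|\xi_k|-\frac{k\xi_k^2}{\beta}\Bigr)\Bigr)\leq m^{O(1)}.
\]
Integrating from $0$ to $\xi$ along a segment therefore gives
\begin{equation}\label{eq-ode}
\phi(\xi)=\hat\varphi(\xi)+O(m^CK_2/g),\qquad K_0\ll m^C(1+K_2/g).
\end{equation}
Next take $H=t_{j_2}\cdots t_{j_l}e^{i\xi\cdot t}$ and $k=j_1$
in~\eqref{eq-loop}. Induction on $l$ shows that
$K_n\ll_nm^{C_n}(K_0+K_{n+1}/g)$. With~\eqref{eq-ode}, this gives
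$K_n\ll_nm^{C_n'}(1+K_{n+1}/g)$ for $n\geq2$. By iteration,
\[
K_2\ll_nm^{C_n''}(1+g^{2-n}K_n).
\]
Choose $n$ with $0.05n\geq C_0+2$. Then~\eqref{eq-apriori} gives
$K_2\ll m^C$, and (2) follows from~\eqref{eq-ode}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-net}}

Let $F$ be as in Lemma~\ref{lm-step}. By Lemma~\ref{lm-collide}, the
cutoff may be deleted in~\eqref{eq-compare} at a cost $O(Z\tau^{1/3})$. We
then average over $y$, whose coordinates we take to be independent centred
Gaussian variables of standard deviation $q^{-m}$. Let $\Lambda_m^*$ be
the set of $\xi$ with $\xi\cdot\Lambda_m\subset2\pi\ZZ$. By Poisson
summation, the average of $\mu_m^y$ has density
$\sum_{\xi\in\Lambda_m^*}\exp(-\half q^{-2m}|\xi|^2+i\xi\cdot t)$. Hence
\[
\frac{\mu_g(F)}{Z\,\E_\beta[L^\lambda]}=\sum_{\xi\in\Lambda_m^*}
e^{-q^{-2m}|\xi|^2/2}\phi(\xi+\zeta)+O(e^{-cm}).
\]

Once the later coordinates of $\xi\in\Lambda_m^*$ are given, $\xi_j$ runs
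over a coset of $2\pi j^{-1}q^{j/2}\ZZ$. So the Gaussian weights have sum
$e^{O(m^2)}$, and the terms with $|\xi|_\infty>m^5$ are negligible by
Proposition~\ref{pr-fourier}(1). If $|\xi|_\infty\leq m^5$, the last
non-zero coordinate of $\xi$ has index $O(\log m)$. There are thus only
$e^{O((\log m)^2)}=g^{o(1)}$ such terms, and we apply
Proposition~\ref{pr-fourier}(2) to each. Since
$|\hat\varphi(\xi)|\leq e^{O(m)-|\xi|^2/4}$, we may then drop the weights
and complete the sum. A second Poisson summation gives
\[
\frac{\mu_g(F)}{Z\,\E_\beta[L^\lambda]}=\sum_{t\in\Lambda_m}
e^{i\zeta\cdot t}\prod_{j\leq m}jq^{-j/2}\varphi_j(t_j)+O(g^{-1+\eps}).
\]
Finally, multiply by $e^{-i\zeta\cdot t(\ba)}$ and average $\zeta$ over a
bounded fundamental domain for $\Lambda_r^*$. This imposes
$t_j=t_j(\ba)$ for $j\leq r$ on both sides. The main term becomes
$\Theta_m(\lambda;\ba)$, and Proposition~\ref{pr-theta} concludes the
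proof.\qed

\section{Mod-Gaussian convergence for abelian varieties}\label{sec-arith}

\subsection{Isogeny classes}

We first recall the facts that we need. By Weil's theorem, an abelian
variety $X$ of dimension $g$ over $\FF_q$ has $L(X,s)=P_X(q^{-s})$, where
\[
P_X(T)=\prod_{n=1}^g(1-2\sqrt q\,T\cos\theta_n+qT^2)
=1+a_1T+\dots+q^gT^{2g}\in\ZZ[T].
\]
Thus $L(X,\half)=L(\theta)$. The variety is \emph{ordinary} if
$p\nmid a_g$. In that case $\pm\sqrt q$ is not an eigenvalue of Frobenius,
so $L(X,\half)>0$. By the Honda--Tate theorem, $X\mapsto P_X$ is a
bijection from ordinary isogeny classes onto the integer polynomials of
the above shape with $p\nmid a_g$ (see~\cite{DH}).

Let $\mathcal I_g(\ba)$ be the set of ordinary isogeny classes of dimension
$g$ whose first $r$ coefficients are $\ba$. The main case is $r=0$.

\begin{thm}\label{th-isog}
Fix a prime power $q$, $\beta\in\{1,2\}$ and $\ba\in\ZZ^r$. Choose
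$X\in\mathcal I_g(\ba)$ with probability proportional to $W^{\beta-1}$, so
uniformly if $\beta=1$. Then, locally uniformly in $\Reel\lambda\geq0$,
\[
\E[L(X,\half)^\lambda]=g^{\lambda^2/\beta+\lambda/2}
\bigl(M_\beta(\lambda)A_\beta(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\]
\end{thm}

\begin{proof}
By~\eqref{eq-witt}, the integer polynomials of the above shape are the
points of $\Lambda_g\cap\Omega$, and $\Lambda_g$ is a standard net. The
condition $p\mid a_g$ defines another standard net, whose last step is $p$
times larger. Apply Theorem~\ref{th-net} to both and subtract. Then divide
by the same formula at $\lambda=0$, and use Propositions~\ref{pr-selberg}
and~\ref{pr-theta}.
\end{proof}

\subsection{Principally polarized varieties}\label{ssec-ppav}

Let $\mathcal A_g(\ba)$ be the set of isomorphism classes of principally
polarized abelian varieties $X$ over $\FF_q$ that are simple, have isogeny
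class in $\mathcal I_g(\ba)$, and satisfy
$\End X=\ZZ[\mathrm{Fr},q/\mathrm{Fr}]$. As usual on a moduli space, each
has mass $1/|\Aut X|$, where automorphisms respect the polarization.

We use the following statement, in this subsection only.
\begin{quote}
(ZF) There is $\vartheta<1$ such that the Dedekind zeta function of every
number field has no zero with $\Reel s>\vartheta$.
\end{quote}
This is a weak form of the Generalized Riemann Hypothesis. It is obtained
with $\vartheta=7/8$ in the preprint of Liu~\cite{Liu}, which builds
on~\cite{OAI} and on an earlier proof, with a larger $\vartheta$, by
Cureton and Thorner. We take it from there. As these works are very
recent, we keep it visible in the statement.

\begin{thm}\label{th-ppav}
Fix a prime power $q$ and $\ba\in\ZZ^r$. Choose $X\in\mathcal A_g(\ba)$
with probability proportional to its mass. Given \emph{(ZF)}, we have,
locally uniformly in $\Reel\lambda\geq0$,
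\[
\E[L(X,\half)^\lambda]=g^{(\lambda^2+\lambda)/2}
\bigl(M_{Sp}(\lambda)A_2(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\]
\end{thm}

For the proof, we describe a point of $\Lambda_g\cap\Omega$ by the
polynomial
\[
h(x)=\prod_n(x-2\sqrt q\cos\theta_n)=x^g+h_1x^{g-1}+\dots+h_g\in\ZZ[x].
\]
Since $P_X(T)=T^gh(qT+1/T)$, each $h_j-a_j$ is an integral combination of
$1,a_1,\dots,a_{j-1}$, and $h$ is ordinary exactly when $h\notin(p,x)$.
For a maximal ideal $\mm$ of $\ZZ[x]$, of index $N\mm$, let $1+\omega(\mm)$
be the number of distinct roots of $T^2-xT+q$ in $\ZZ[x]/\mm$. The next
lemma is essentially due to Howe~\cite{H22}. We include the derivation in
the form that we need.

\begin{lem}\label{lm-mass}
Let $h$ be irreducible and ordinary. The total mass of the principally
polarized varieties attached to $h$ with
$\End X=\ZZ[\mathrm{Fr},q/\mathrm{Fr}]$ is
\[
e_h(2\pi)^{-g}q^{g(g+1)/4}\,W\mathcal L(h),\qquad
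\mathcal L(h)=\lim_{s\to1^+}\prod_{\mm\ni h}
\Bigl(1-\frac{\omega(\mm)}{N\mm^{s}}\Bigr)^{-1}.
\]
Here $e_h\in\{0,1,2\}$, and $e_h=1$ unless $h(2\sqrt q)h(-2\sqrt q)$ is the
square of an integer.
\end{lem}

\begin{proof}
Let $R^+=\ZZ[x]/(h)$ and $R=R^+[\varpi]$, where $\varpi^2-x\varpi+q=0$. Let
$K^+$ and $K$ be their fraction fields. By the theorems of
Deligne~\cite{De} and Howe~\cite{H95}, the principally polarized varieties
attached to $h$ correspond to pairs $(I,\iota)$, taken modulo
$(I,\iota)\sim(zI,\iota/z\bar z)$ for $z\in K^\times$. Here $\iota\in K$ is
totally imaginary with prescribed signs, and $I$ is a fractional
$R$-ideal that is self-dual for $\mathrm{Tr}_{K/\QQ}(\iota u\bar v)$. The
endomorphism ring is $(I:I)$.

The trace dual of $R$ is $d^{-1}R$, where $d=(\varpi-\bar\varpi)h'(x)$. So
$R$ is Gorenstein, and $(I:I)=R$ exactly when $I$ is invertible.
Self-duality then says that the norm of $I$ is generated by
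$(\iota d)^{-1}\in K^+$. Thus the class of $I$ lies in a given fibre of the
norm map $N$ from $\Pic R$ to the narrow Picard group $\Pic^+R^+$. Let $U$,
$U^+$, $U_{>0}$ be the units of $R$, the units of $R^+$, and the totally
positive ones among the latter. If the fibre is not empty, the number of
pairs is
\[
|\ker N|\,[U_{>0}:NU]=\frac{|\operatorname{coker}N|}{Q}\,
\frac{|\Pic R|}{|\Pic R^+|},\qquad Q=[NU:(U^+)^2].
\]
The automorphisms of each pair are the roots of unity in $R$. The ratio of
the regulators of $R$ and $R^+$ is $2^{g-1}/Q$, and
$|\disc R/\disc R^+|^{1/2}=q^{g(g+1)/4}W$. The analytic class number
formula holds for orders in its usual form, with
$\zeta_R(s)=\prod_{\mathfrak p}(1-N\mathfrak p^{-s})^{-1}$ taken over the
maximal ideals~\cite{JP}. Since $\mathcal L(h)$ is the value of
$\zeta_R/\zeta_{R^+}$ at $1$, we obtain the stated mass, with $e_h$ equal
to $0$ or $|\operatorname{coker}N|$.

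By class field theory the cokernel has order at most $2$. It is trivial if
the quadratic idele class character of $K/K^+$ is non-trivial on
$\hat\ZZ^\times\subset(\hat R^+)^\times$. The restriction of this character
to the ideles of $\QQ$ is attached to the square root of
$N_{K^+/\QQ}(x^2-4q)=h(2\sqrt q)h(-2\sqrt q)$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ppav}]
Take $\beta=2$. For a function $H$ of $h$, let
\[
\bS(H)=(2\pi)^{-g}q^{-g(g+1)/4}\sum_hWH,
\]
where the sum is over the points of $\Lambda_g\cap\Omega$ with first
coefficients $\ba$. The normalization is that of Theorem~\ref{th-net}. Put
$y=\exp((\log g)^2)$. From now on $\mm$ runs over the maximal ideals with
$N\mm\leq y$. Let $c_\mm=\omega(\mm)/(N\mm-\omega(\mm))$, except that
$c_{(p,x)}=-1$, and let
\[
\mathcal L_y(h)=\prod_{\mm}(1+c_\mm\one_{h\in\mm}).
\]
This is the truncation of $\mathcal L(h)$ if $h$ is ordinary, and it is $0$
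otherwise.

(a) \emph{Congruences.} Let $S$ be a set of ideals $\mm$, put
$N_S=\prod_{\mm\in S}N\mm$, and let $\one_S$ indicate that $h$ lies in all
of them. For each prime $\ell$ below $S$, this requires $h$ to be divisible
modulo $\ell$ by a certain polynomial, of degree $d_\ell$ say. This in turn
prescribes the last $d_\ell$ coefficients of $h$ modulo $\ell$ in terms of
the preceding ones. Call $S$ \emph{small} if $\prod\ell\leq q^{g/8}$ and
$d_\ell\leq g/2$ for all $\ell$. For small $S$ the conditions define a
standard net, with the product of the steps multiplied by $N_S$. So,
uniformly in small $S$,
\begin{equation}\label{eq-cong}
\bS(L^\lambda\one_S)=N_S^{-1}\E_2[L^\lambda]
\bigl(\Theta(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\end{equation}

(b) \emph{An exponential moment.} Let $r_\ell$ be the number of $\mm$ above
$\ell$ that contain $h$, and let $\Sigma=\sum_{\ell\leq y}r_\ell/\ell$. We
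claim that
\begin{equation}\label{eq-expmoment}
\bS(e^{8\Sigma})\leq\exp((\log g)^C).
\end{equation}
Put $H_y=\sum_{\ell\leq y}1/\ell$ and $z=e^{8H_y}=(\log g)^{O(1)}$. By
convexity, $e^{8\Sigma}\leq H_y^{-1}\sum_\ell z^{r_\ell}/\ell$. Among the
$r_\ell$ ideals, the $\lceil r_\ell/3\rceil$ of least norm form a small set.
Hence $z^{r_\ell}\leq\sum_Sz^{3|S|}\one_S$, the sum being over small sets
above $\ell$. By~\eqref{eq-cong},
\[
\bS(z^{r_\ell})\ll\prod_{\mm\ni\ell}(1+z^3/N\mm)\leq\exp(2z^3\log y),
\]
which proves the claim.

(c) \emph{The truncated product.} We have
$\sum_\mm|c_\mm|/N\mm\ll\log\log y$. For $\ell\neq p$, the sum of
$\omega(\mm)$ over the ideals of norm $\ell$ is $-1$. Hence
$\Pi=\prod_\mm(1+c_\mm/N\mm)$ tends to a positive limit as $g\to\infty$.
Expand $\mathcal L_y$ as a sum over sets $S$. Those with $|S|\leq\sqrt g$
are small, and we apply~\eqref{eq-cong}. The others contribute pointwise
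at most
\[
2^{-\sqrt g}\prod_{\mm\ni h}(1+2|c_\mm|)\ll2^{-\sqrt g}e^{4\Sigma}.
\]
This is negligible by~\eqref{eq-expmoment}, the bound
$\bS(L^{2\sigma})\leq g^C$ and the Cauchy--Schwarz inequality. The same
device completes the sum of the main terms, and we obtain
\begin{equation}\label{eq-truncated}
\bS(L^\lambda\mathcal L_y)=\Pi\,\E_2[L^\lambda]
\bigl(\Theta(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\end{equation}

(d) \emph{Exceptional polynomials.} Let $\mathcal E$ be the set of $h$ that
are reducible or have $h(2\sqrt q)h(-2\sqrt q)$ a square. We claim that
$\bS(\one_{\mathcal E})\ll e^{-cg}$. Suppose that on some set of
polynomials the coefficient $h_j$ is a function of the preceding ones, for
each $j$ in a set $J\subset(g/2,g]$. This set lies in a standard net whose
steps are enlarged to $jq^{-j/4}$ for $j\in J$. By Theorem~\ref{th-net}, its
$\bS$-measure is $O(\prod_{j\in J}q^{-j/4})$.

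Counting power sums of roots shows that there are at most
$(5k)^kq^{k(k+1)/4}$ possible monic factors of degree $k\leq g/2$. Each
determines the last $k$ coefficients of $h$ from the others. So the
reducible polynomials contribute
\[
\ll\sum_{1\leq k\leq g/2}(5k)^kq^{k(k+1)/4-3kg/16}\ll q^{-g/20}.
\]
Next, $h(2\sqrt q)h(-2\sqrt q)=u^2-4qv^2$, where $u=h_g+4qh_{g-2}+\cdots$
and $v=h_{g-1}+4qh_{g-3}+\cdots$ are integers of size $e^{O(g)}$. The
condition $v=0$ determines $h_{g-1}$. If $v\neq0$ and $u^2-4qv^2$ is a
square, the divisor bound for $4qv^2$ leaves $e^{o(g)}$ choices of $h_g$.
This proves the claim.

Since $0\leq\mathcal L_y\leq e^{2\Sigma}$, H\"older's inequality
and~\eqref{eq-expmoment} now give
\begin{equation}\label{eq-exc}
\bS(L^\sigma\mathcal L_y\one_{\mathcal E})\ll e^{-cg}.
\end{equation}

(e) \emph{The tail of the product.} Let $h$ be irreducible and ordinary, and
let $K/K^+$ be as in Lemma~\ref{lm-mass}. We have $\log|\disc R|\ll g^2$. By
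(ZF), the entire Hecke $L$-function $\zeta_K/\zeta_{K^+}$ has no zero in
$\Reel s>\vartheta$. By the convexity bound and the Borel--Carath\'eodory
inequality, its logarithm is $O(g^2\log(|\Imag s|+2))$ for
$\Reel s\geq(1+\vartheta)/2$. Perron's formula then shows that its value at
$1$ is its Euler product over the primes of norm at most $y$, times
$1+O(g^2y^{-c})$.

Its Euler factors differ from those of $\mathcal L(h)$ only above the
$O(g^2)$ primes dividing $\disc R$. Above each of these, $R^+$ and the ring
of integers of $K^+$ have at most $g$ maximal ideals. So the differing
factors of norm greater than $y$ contribute $1+O(g^3/y)$. Therefore
\[
\mathcal L(h)=\mathcal L_y(h)\bigl(1+O(g^3y^{-c})\bigr).
\]
This error is smaller than any power of $g$, while
$\bS(L^\sigma\mathcal L_y)\leq g^C$ by~\eqref{eq-truncated}. Combining this
with Lemma~\ref{lm-mass}, \eqref{eq-truncated} and~\eqref{eq-exc}, we find
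\[
\sum_{X\in\mathcal A_g(\ba)}\frac{L(X,\half)^\lambda}{|\Aut X|}
=q^{g(g+1)/2}\,\Pi\,\E_2[L^\lambda]
\bigl(\Theta(\lambda;\ba)+O(g^{-1+\eps})\bigr).
\]
It remains to divide by the case $\lambda=0$.
\end{proof}

\subsection{Limit theorems for central values}

We now draw the probabilistic consequences. The passage from moments to
local estimates is standard; compare~\cite{KN,FMN}.

\begin{cor}\label{cor-limit}
Let $X$ be as in Theorem~\ref{th-isog}, or as in Theorem~\ref{th-ppav} with
$\beta=2$. Put $\Phi(\lambda)=M_\beta(\lambda)A_\beta(\lambda;\ba)$,
$V=\frac2\beta\log g$ and $Y=\log L(X,\half)-\half\log g$.

\emph{(1)} The variables $\log L(X,\half)$ converge strongly in the
mod-Gaussian sense, with parameters $(\half\log g,V)$ and limiting function
$\Phi(iu)$. In particular $Y/\sqrt V$ converges in law to a standard
Gaussian variable.

\emph{(2)} For fixed $\kappa\geq0$ and $x_1<x_2$, we have
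\[
\Prob(x_1\leq Y-\kappa V\leq x_2)\sim
\Phi(\kappa)\,\frac{e^{-\kappa^2V/2}}{\sqrt{2\pi V}}
\int_{x_1}^{x_2}e^{-\kappa x}dx.
\]
\end{cor}

\begin{proof}
Part (1) is the case $\lambda=iu$. For (2), multiply the law of
$Y-\kappa V$ by $\sqrt{2\pi V}e^{\kappa^2V/2+\kappa x}$. The resulting
positive measure has Fourier transform
$\sqrt{2\pi V}e^{-Vu^2/2}(\Phi(\kappa+iu)+o(1))$, locally uniformly in $u$.
So its integral against an integrable function $f$ with compactly supported
Fourier transform tends to $\Phi(\kappa)\int f$. Using the Beurling--Selberg
majorants and minorants of intervals, we see that it converges vaguely to
$\Phi(\kappa)\,dx$. Finally $\Phi(\kappa)>0$.
\end{proof}

\begin{rem}
Suppose that $q$ is a square, and let $E$ be an elliptic curve over $\FF_q$
with Frobenius $\sqrt q$. By Milne's formula~\cite{Mi}, the
Tate--Shafarevich group of an ordinary $X$ over the function field of $E$
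has order $q^gL(X,\half)^2$. So the results above also give all moments of
non-negative order, and a log-normal law, for the orders of these groups.
\end{rem}

\subsection{The arithmetic factor in the hyperelliptic conjecture}

Let $q$ be odd. Let $P$ run over the monic irreducible polynomials of
$\FF_q[x]$, and put $|P|=q^{\deg P}$. Let the $\epsilon_P$ be independent
random variables, equal to $0$ with probability $1/(|P|+1)$ and otherwise
equal to $\pm1$ with equal probability. The factor in~\eqref{eq-conj} is
\[
A_h(\lambda)=\prod_P\Bigl(1-\frac1{|P|}\Bigr)^{(\lambda^2+\lambda)/2}
\E\bigl[(1-\epsilon_P|P|^{-1/2})^{-\lambda}\bigr].
\]
Let $\ba_r\in\ZZ^r$ be the vector of coefficients of $T,\dots,T^r$ in
$\prod_P(1-\epsilon_PT^{\deg P})^{-1}$. It takes finitely many values. Its
law is the limiting law of the first $r$ coefficients for a random
hyperelliptic curve (see~\cite{KR,JKN}).

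\begin{cor}\label{cor-hyp}
Draw $\ba_r$ at random. Then draw $X$ with first coefficients $\ba_r$, as in
Theorem~\ref{th-isog} with $\beta=2$ or as in Theorem~\ref{th-ppav}. For
$\Reel\lambda\geq0$, we have
\[
\lim_{r\to\infty}\lim_{g\to\infty}g^{-(\lambda^2+\lambda)/2}\,
\E[L(X,\half)^\lambda]=M_{Sp}(\lambda)A_h(\lambda).
\]
\end{cor}

\begin{proof}
The inner limit is $M_{Sp}(\lambda)\E[A_2(\lambda;\ba_r)]$, to which we
apply~\eqref{eq-Ar}. By independence,
\[
\E\Bigl[\exp\Bigl(-\lambda\sum_{j\leq r}\frac{t_j(\ba_r)}{j}\Bigr)\Bigr]
=\prod_{\deg P\leq r}\E\Bigl[\exp\Bigl(\lambda\sum_{k\leq r/\deg P}
\frac{\epsilon_P^k}{k|P|^{k/2}}\Bigr)\Bigr].
\]
Uniformly in $r$, the factor at $P$ is
\[
1+\frac{\lambda^2+\lambda\one_{\deg P\leq r/2}}{2|P|}+O(|P|^{-3/2}),
\]
and for fixed $P$ it tends to $\E[(1-\epsilon_P|P|^{-1/2})^{-\lambda}]$. By
Mertens' formula for $\FF_q[x]$,
\[
\exp\Bigl(-\sum_{j\leq r}\frac{\lambda\eta_j+\lambda^2/2}{j}\Bigr)\sim
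\prod_{\deg P\leq r}\Bigl(1-\frac1{|P|}\Bigr)^{\lambda^2/2}
\prod_{\deg P\leq r/2}\Bigl(1-\frac1{|P|}\Bigr)^{\lambda/2}.
\]
By dominated convergence, the mean of the main term in~\eqref{eq-Ar} tends
to $A_h(\lambda)$. The same computation at $\Reel\lambda$ shows that the
error term contributes $O(r^Ce^{-r})$.
\end{proof}

Thus the conjecture~\eqref{eq-conj} is equivalent to the following
statement: as far as these moments can tell, and in the limit
$r\to\infty$, hyperelliptic Jacobians behave like the other abelian
varieties with the same first $r$ coefficients.

\end{document}
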